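\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\co}{\colon}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Mod}{\mathsf{Mod}}
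\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}

\title[The \'etale slice theorem for stacks]{A short proof of the Luna
\'etale slice theorem for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alper, Hall and Rydh showed that an algebraic stack with affine stabilizers
has an \'etale neighborhood $[\Spec A/G_x]$ at every point whose stabilizer
$G_x$ is linearly reductive. We give a short proof of their theorem, in its
original generality, whose one deep input is Popescu's theorem. It needs
neither Artin algebraization nor the cotangent complex, and it replaces general
Tannaka duality by a descent statement proved here. For stacks with affine
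diagonal, an appendix gives a second proof that uses no completions at all.
\end{abstract}

\maketitle

\section{Introduction}

Luna's slice theorem \cite{Luna} describes the action of a reductive group near
a closed orbit in terms of the stabilizer. Its extension to algebraic stacks,
due to Alper, Hall and Rydh, now underlies much of moduli theory; see the survey
\cite{AH}. The purpose of this article is to give a simpler proof of that
extension.

\begin{theorem}[{\cite[Thm.~1.1]{AHR}}]\label{T:main}
Let $k$ be an algebraically closed field and let $\cX$ be an algebraic stack
over $k$ that is quasi-separated, is locally of finite type and has affine
stabilizers. Let $x\in\cX(k)$ and let $H$ be a linearly reductive subgroup
scheme of the stabilizer $G_x$ with $G_x/H$ smooth (resp.\ \'etale). Then there
are an affine $H$-scheme $\Spec A$, a fixed $k$-point $w$, and a smooth (resp.\
\'etale) morphism
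\[
f\co \bigl([\Spec A/H],w\bigr)\to(\cX,x)
\]
whose restriction over $BG_x$ is the natural morphism $BH\to BG_x$. If the
diagonal of $\cX$ is affine, then $f$ can be chosen to be affine.
\end{theorem}

We obtain the theorem by cutting a slice out of an equivariant smooth chart. No
condition is placed on the dimension of the chart, and this freedom is what
makes it easy to construct.

\begin{proposition}\label{P:chart}
Let $\cX$ and $x$ be as in Theorem~\ref{T:main} and let $H\subseteq G_x$ be
linearly reductive. Then there are an affine $H$-scheme $W$ of finite type, a
fixed $k$-point $w$, and a morphism $[W/H]\to\cX$ inducing $BH\to BG_x$ at $w$,
such that $W\to\cX$ is smooth at $w$.
\end{proposition}

The proof in \cite{AHR}, like its later versions \cite{Alper,AHR2,AHHR}, has
four main tools: deformation theory, coherent completeness, the Tannaka duality
theorem of \cite{HR}, and equivariant Artin algebraization. We keep its plan of
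passing from a formal solution to a complete one, and then to one of finite
type. The four tools are replaced as follows.
\begin{enumerate}
\item The formal solution is found by splitting group extensions
(Lemma~\ref{L:rim}).
\item Equivariant modules are compared with their completions only over a
polynomial ring. There the comparison is a direct consequence of Hilbert's
finiteness theorem (Lemma~\ref{L:series}).
\item The resulting tensor functor is visibly a pullback functor after a
faithfully flat base change. We therefore have only a descent problem to solve
(Proposition~\ref{P:descent}). A central difficulty of Tannaka duality, namely
to show that an abstract tensor functor preserves flatness, does not arise.
\item We do not algebraize the complete solution. We spread out its equations,
together with the relations among them, over a smooth algebra. The result is
already a smooth chart (\S\ref{S:chart}). This half page takes the place of
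\cite[App.~A]{AHR}.
\end{enumerate}

When $\cX$ has affine diagonal, all four steps can be avoided.
Appendix~\ref{A:affine} constructs $W$ directly, by an explicit equation in a
space of linear maps. The resulting proof of Theorem~\ref{T:main} for such
stacks uses no deformation theory, completions, tensor functors or Popescu's
theorem.

\subsection{Relation to earlier work}
Several intermediate statements below are special cases of known theorems. We
prove them because the special cases are much easier.

Proposition~\ref{P:descent} follows from \cite[Thm.~1.1]{HR}. The method of
stratifying and gluing is taken from there, and the argument on a single stratum
is Lurie's \cite{Lurie}. Lemma~\ref{L:glue} is a case of \cite[Thm.~A]{MV}, and
the idea of proving it on the diagonal is due to Moret-Bailly \cite{MB}.
Lemma~\ref{L:pinch} is a case of results in \cite{TT,MV}. Our proof treats
henselian ideals as non-unital rings, a device of Gabber that is exploited in
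\cite{BC}.

Lemma~\ref{L:rim} is essentially Rim's theorem \cite{Rim}, and
Lemma~\ref{L:series} is a case of \cite[Thm.~1.3]{AHR}. Equations and relations
are approximated together by Conrad and de Jong \cite{CJ}, whom \cite{AHR}
follows. Our change is to retain the auxiliary smooth parameters, so that the
local criterion of flatness replaces the effective Artin--Rees lemma. The
slicing in \S\ref{S:slice} is Luna's.

The first half of Appendix~\ref{A:affine} is in the spirit of Jouanolou's trick
\cite{Jou}, of averaging over a proper groupoid \cite{Zung}, and of the globally
retracted covers of \cite[\S5]{Hall}. We have not seen the construction of the
appendix elsewhere.

\subsection{Results used without proof}\label{S:inputs}
Apart from foundational facts about algebraic spaces and stacks, we use the
following.
\begin{enumerate}
\item[(A)] A regular homomorphism of noetherian rings is a filtered colimit of
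smooth ones (Popescu, \cite[Tag 07GC]{Stacks}). The map from an excellent ring
to its completion along any ideal is regular \cite[IV.7.8.3]{EGA}.
\item[(B)] Whether a pair $(D,J)$ is henselian depends only on the non-unital
ring $J$. If it is henselian, then every \'etale sheaf of sets has the same
sections over $\Spec D$ and over $\Spec D/J$ \cite[Tags 09XI, 09ZH]{Stacks}.
\item[(C)] If $A$ is noetherian, $t\in A$ and $\hat A$ is the $t$-adic
completion, then
$\Mod(A)\simeq\Mod(\hat A)\times_{\Mod(\hat A[1/t])}\Mod(A[1/t])$
\cite[Tag 05ES]{Stacks}.
\item[(D)] If $H$ is linearly reductive and $N$, $V$ are finite-dimensional
representations, then $H^i(H,V)=0$ for $i>0$, the algebra $(\Sym N)^H$ is
finitely generated, and $(\Sym N\otimes V)^H$ is a finite module over it.
\end{enumerate}
Popescu's theorem is also an input of the earlier proofs, through \cite{HR}.

\subsection{Leitfaden}
Section~\ref{S:descent} proves the descent statement. Section~\ref{S:proof}
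proves Proposition~\ref{P:chart} and then Theorem~\ref{T:main}. The appendix is
not needed for either. A reader interested only in affine diagonal may read the
appendix and then \S\S\ref{S:slice}--\ref{S:refinement}.

\subsection{Notation}\label{S:notation}
We follow the conventions of \cite{Stacks}. The residual gerbe $BG_x\to\cX$ is
an immersion. Replacing $\cX$ by an open substack, we assume everywhere except
in \S\ref{S:refinement} that $\cX$ is of finite type and that $x$ is closed.
Every quasi-coherent sheaf on $\cX$ is then the union of its coherent subsheaves.
A \emph{tensor functor} is a $k$-linear symmetric monoidal functor. A groupoid is
\emph{trivial} if it is equivalent to a point.

Suppose that $H$ acts on $\Spec A$ and fixes a $k$-point $w$. Every open
neighborhood of $w$ in $[\Spec A/H]$ contains $[\Spec A_a/H]$ for some $a\in A^H$
with $a(w)=1$. Indeed, the ideal of the complement surjects onto $k(w)$, and
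hence so do its invariants. Passing to $A_a$ is called \emph{shrinking}.

\section{Formal gluing and descent}\label{S:descent}

In this section, a hat denotes completion with respect to an element $t$, and a
subscript $t$ denotes localization.

\subsection{Formal gluing}

\begin{lemma}\label{L:pinch}
Let $D$ be a ring, let $t\in D$, and let $J\subseteq D$ be an ideal on which $t$
acts bijectively, so that $J$ is also an ideal of $D_t$. If $I$ is an algebraic
space locally of finite presentation over $D$, then
\[
I(D)\to I(D/J)\times_{I(D_t/J)}I(D_t)
\]
is bijective.
\end{lemma}

\begin{proof}
This holds when $I$ is affine, because $D=D/J\times_{D_t/J}D_t$. In general, the
hypothesis is stable under flat base change and both sides define \'etale
sheaves on $\Spec D$. Passing to stalks, we may assume that $D$ is strictly
henselian. We may also assume that $t$ is not a unit, so that $J\neq D$. The
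pair $(D,J)$ is then henselian, and by (B) so is $(D_t,J)$.

Fix $\sigma\in I(D/J)$. Since $D/J$ is strictly henselian, $\sigma$ lifts to a
point $\sigma'$ of an affine scheme $I'$ \'etale over $I$. Let $D'$ be $D$ or
$D_t$. By (B), applied to the pullback of $I'\to I$, a point of $I(D')$ that
agrees with $\sigma$ modulo $J$ lifts uniquely to a point of $I'(D')$ that
agrees with $\sigma'$ modulo $J$. The statement over $\sigma$ thus follows from
the statement for $I'$.
\end{proof}

\begin{lemma}\label{L:glue}
If $A$ is an excellent $k$-algebra and $t\in A$, then
\[
\cX(A)\to\cX(\hat A)\times_{\cX(\hat A_t)}\cX(A_t)
\]
is an equivalence.
\end{lemma}

\begin{proof}
The map $A\to\hat A\times A_t$ is faithfully flat. By (A) it is a filtered
colimit of smooth maps, which are then also faithfully flat. Since $\cX$
satisfies smooth descent and commutes with filtered colimits, it satisfies
descent along $A\to\hat A\times A_t$.

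Let $D$ be the tensor square or cube of $\hat A$ over $A$, and let $J$ be the
kernel of the multiplication $D\to\hat A$. As an $A$-module, $J$ is a direct
summand of $D$, so it is flat, and $J/tJ=0$. The kernel of $t$ on $J$ is
therefore $J\otimes_A\Ann(t)=(J/tJ)\otimes_A\Ann(t)=0$. Hence
Lemma~\ref{L:pinch} applies to the spaces $\Isom$ between objects of $\cX(D)$.

Consider $f'\in\cX(\hat A)$ and $f''\in\cX(A_t)$ with an isomorphism $\gamma$
over $\hat A_t$. To complete $\gamma$ to a descent datum is to give a cocycle
$\varphi\co p_1^*f'\to p_2^*f'$ over $\hat A\otimes_A\hat A$ that equals
$p_2^*\gamma^{-1}\circ p_1^*\gamma$ after inverting $t$. A cocycle is the
identity modulo $J$. By Lemma~\ref{L:pinch}, there is exactly one isomorphism
$\varphi$ with these two restrictions. It is a cocycle, because the cocycle
identity holds modulo $J$ and after inverting $t$. For the same reason, morphisms
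of triples $(f',f'',\gamma)$ are compatible with $\varphi$.
\end{proof}

\subsection{Descent}

\begin{definition}
Let $A$ be a $k$-algebra and let $\Phi\co\QCoh(\cX)\to\Mod(A)$ be a tensor
functor. For an $A$-algebra $B$, put $\Phi_B=\Phi(-)\otimes_AB$. A
\emph{realization} of $\Phi$ over $B$ is an object $f\in\cX(B)$ together with an
isomorphism of tensor functors $\theta\co f^*\to\Phi_B$. Realizations form a
groupoid $\cR(B)$. We call $\Phi$ \emph{locally algebraic} if it has a
realization over some faithfully flat $A$-algebra.
\end{definition}

The groupoids $\cR(B)$ form a stack for the smooth topology. A locally algebraic
functor remains so after base change. By faithfully flat descent, it preserves
colimits and takes coherent sheaves to finitely presented modules.

\begin{proposition}\label{P:descent}
If $A$ is excellent and $\Phi$ is locally algebraic, then $\cR(A)$ is trivial.
\end{proposition}

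We first prove this generically. It is the only place where we use that the
stabilizers near $x$ are affine.

\begin{lemma}\label{L:generic}
If $A\neq0$ and $\Phi$ is locally algebraic, then there is a non-nilpotent
$t\in A$ such that $\cR$ is trivial on every $A_t$-algebra.
\end{lemma}

\begin{proof}
Let $g\in\cX(A')$ be a realization over a faithfully flat $A$-algebra, and let
$\cZ=V(\cJ)\subseteq\cX$ be the schematic image of $g$. Some non-empty open
$\cY\subseteq\cZ$ has affine diagonal. Indeed, we may choose $\cY$ so that
$\cY_{\mathrm{red}}$ is a gerbe over an affine scheme \cite[Tag 06RC]{Stacks}.
Since the generic stabilizers are affine, we may also assume that its inertia is
affine. Such a gerbe has affine diagonal, and affineness is unaffected by
nilpotent thickenings.

Let $\cI\subseteq\oh_\cX$ be an ideal defining $\cZ\smallsetminus\cY$. A morphism
$f$ factors through $\cY$ if and only if $f^*$ kills both the map
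$\cJ\to\oh_\cX$ and the sheaf $\oh_\cX/\cI$. The functor $\Phi$ kills the first,
because $g^*$ does. Write $\Phi(\oh_\cX/\cI)=A/\fa$. Since the image of $g$ meets
$\cY$, the ideal $\fa$ contains a non-nilpotent element $t$. Replace $A$ by an
arbitrary $A_t$-algebra. Then every realization factors through $\cY$, and we
must show that $\cR(A)$ is trivial.

Choose an affine scheme $V$ and a smooth surjection $V\to\cY$. This morphism is
affine. Let $v\co V\to\cX$ be the composite and let $B$ be the $A$-algebra
$\Phi(v_*\oh_V)$. Applying $\Phi$ to global sections, viewed as maps out of
$\oh_\cX$, gives a homomorphism $\Gamma(V,\oh_V)\to B$, that is, a morphism
$b\co\Spec B\to V$. It also gives the first of the natural maps
\begin{equation}\label{E:lurie}
(vb)^*\cF=\Gamma(V,v^*\cF)\otimes_{\Gamma(V,\oh_V)}B
\longrightarrow\Phi(v_*v^*\cF)\longleftarrow
\Phi(\cF\otimes v_*\oh_V)=\Phi_B(\cF).
\end{equation}
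These constructions are functorial in $\Phi$ and commute with base change.

Suppose that $\Phi=f^*$, where $f$ factors through $j\co\cY\to\cX$. We have
$j^*j_*=\mathrm{id}$, and pushforward along $V\to\cY$ commutes with base change.
Hence $\Spec B=\Spec A\times_\cY V$ and $b$ is the projection. Moreover, both
maps in \eqref{E:lurie} are bijective, and the resulting isomorphism is induced
by the tautological $2$-isomorphism $vb\cong f|_B$.

Applying this to $g$ and descending along $A\to A'$, we find for our given
$\Phi$ that $A\to B$ is smooth and faithfully flat, and that \eqref{E:lurie}
makes $vb$ a realization over $B$. Applying it to any other realization
$(f,\theta)$, we find that $(f,\theta)$ becomes isomorphic to $vb$ after
tensoring with $B$. Finally, an automorphism $\alpha$ of $(f,\theta)$ acts
trivially on $f^*v_*\oh_V$, and hence on the fiber product of $f$ and $v$. It
acts there by composing the tautological $2$-isomorphism with $\alpha$, so
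$\alpha$ is the identity on a smooth cover. Thus the stack $\cR$ is locally
non-empty, locally connected and without automorphisms, so it is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:descent}]
We show that $\cR(B)$ is trivial for every \'etale $A$-algebra $B$. By noetherian
induction, we may assume that $A\ne0$ and that this is known for the quotient of
$A$ by each non-zero ideal. Take $t$ as in Lemma~\ref{L:generic}. Then
$\cR(B/t^n)$ is trivial for all $n$. In particular, there is a compatible system
of realizations $f_n\in\cX(A/t^n)$. By Lemma~\ref{L:glue}, (C) and the choice of
$t$,
\[
\cR(B)\simeq\cR(\hat B)\times_{\cR(\hat B_t)}\cR(B_t)\simeq\cR(\hat B).
\]
For $f\in\cX(\hat B)$, an isomorphism $f^*\to\Phi_{\hat B}$ amounts to one on
coherent sheaves. As finite $\hat B$-modules are complete, it amounts to a
compatible system of isomorphisms modulo $t^n$. Therefore $\cR(B)$ is the
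groupoid of objects $f\in\cX(\hat B)$ equipped with compatible isomorphisms
$f|_{B/t^n}\cong f_n|_{B/t^n}$.

Now observe that if $\cY$ is any algebraic stack, then a compatible system
$y_n\in\cY(B/t^n)$ is induced by a point of $\cY(\hat{B'})$ for some \'etale cover
$B\to B'$. Indeed, $y_1$ lifts to an affine scheme $Y$ smooth over $\cY$ after an
\'etale cover of $B/t$. Lift this cover to an \'etale $B$-algebra and take its
product with $B_t$ to obtain $B'$. By smoothness all the $y_n$ lift compatibly
to $Y$ over $B'$, and the lifts define a point of $Y(\hat{B'})$.

Apply the observation three times: to $\cX$, to $\Isom(f,f')$ for two objects of
$\cR(B)$, and to the equalizer in $\Spec\hat B$ of an automorphism and the
identity. It shows that, \'etale-locally on $B$, objects of $\cR$ exist, any two
are isomorphic, and every automorphism is the identity. Since $\cR$ is a stack,
$\cR(B)$ is trivial.
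\end{proof}

\begin{corollary}\label{C:descent}
Let $\cT=[\Spec C/H]$, where $C$ is an excellent $k$-algebra. Then $f\mapsto f^*$
is an equivalence from $\Hom(\cT,\cX)$ to the groupoid of tensor functors
$\QCoh(\cX)\to\QCoh(\cT)$ that are locally algebraic as functors to $\Mod(C)$.
\end{corollary}

\begin{proof}
For trivial $H$, Proposition~\ref{P:descent} says that the fibers of this functor
are trivial. The general case follows by fppf descent along $\Spec C\to\cT$, since
the schemes $H^n\times\Spec C$ are affine and excellent.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\subsection{The formal action}
Choose a smooth morphism $p\co(U,u)\to(\cX,x)$ from an affine scheme, with
$u\in U(k)$, whose relative dimension is as small as possible. Then every function
$a$ on $U$ satisfies
\begin{equation}\label{E:minimal}
da=0\quad\text{in}\quad\Omega:=\Omega_{U/\cX}\otimes k(u).
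\end{equation}
Otherwise the hypersurface $a=a(u)$ would be smooth over $\cX$ at $u$, of smaller
relative dimension. Let $(R,\fm)$ be the completed local ring of $U$ at $u$, and
put $U_n=\Spec R/\fm^{n+1}$.

\begin{lemma}\label{L:rim}
There are compatible actions of $H$ on the $U_n$ and compatible factorizations
$\eta_n\co[U_n/H]\to\cX$ of $p|_{U_n}$, such that $\eta_0$ is given by
$BH\to BG_x$.
\end{lemma}

\begin{proof}
For a $k$-algebra $S$, let $G_n(S)$ be the group of automorphisms of $U_{n,S}$
over $\cX_S$ that fix the section $u$. An element consists of an automorphism $h$
of the scheme and a $2$-isomorphism $ph\cong p$. Thus $G_0=G_x$, and a
homomorphism $H\to G_n$ is the same as an action fixing $u$ together with a
factorization $\eta_n$. It suffices to lift a given homomorphism $H\to G_n$ to
$G_{n+1}$.

Since $p$ is smooth, an element of $G_n(S)$ extends to an $\cX$-morphism
$U_{n+1,S}\to U$. This lands in $U_{n+1}$, so it is an endomorphism of
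$U_{n+1,S}$. The extensions of the identity are parametrized by
$\delta\in K\otimes S$, where $K=\Hom(\Omega,\fm^{n+1}/\fm^{n+2})$. The one given
by $\delta$ acts on functions by $a\mapsto a+\delta(da)$, that is, trivially, by
\eqref{E:minimal}. These extensions therefore compose by addition, and in
particular they are invertible. We obtain exact sequences
\[
0\to K\otimes S\to G_{n+1}(S)\to G_n(S)\to1.
\]
Conjugation acts linearly on $K\otimes S$, through the natural actions on $\Omega$
and $\fm^{n+1}/\fm^{n+2}$. Pulling back to $H$ gives an extension of $H$ by the
representation $K$. Taking $S=\Gamma(H,\oh_H)$ shows that it has a section as a
map of functors, so it is classified by an element of $H^2(H,K)=0$.
\end{proof}

\subsection{Equivariant power series}
Let $N=\fm/\fm^2$ and $P=\Sym N$, and let $\hat P$ be the completion of $P$ at
the origin. Compatible equivariant sections $N\to\fm/\fm^{n+1}$ define an
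equivariant surjection $\hat P\to R$. Let $\Lambda$ be the completion of $P^H$ at
the origin. For a $P^H$-algebra $B$, write $P_B=P\otimes_{P^H}B$. The ring
$P_\Lambda$ is of finite type over $\Lambda$, hence excellent, and its completion
at the origin is $\hat P$.

A \emph{formal module} is a finite $\hat P$-module $M$ with compatible
$H$-equivariant structures on the $P$-modules $M/N^nM$. Formal modules form an
abelian category, since kernels inherit such structures by the Artin--Rees lemma.

\begin{lemma}\label{L:series}
Completion is a tensor equivalence from finite $H$-equivariant
$P_\Lambda$-modules to formal modules.
\end{lemma}

\begin{proof}
Let $V$ range over the finite-dimensional representations of $H$. By linear
reductivity, the modules $P_\Lambda\otimes V$ and $\hat P\otimes V$ are projective
in their respective categories, and every object is a quotient of one of them.
Since completion is exact, it suffices to check that it is fully faithful on
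these modules. By (D), the graded $P^H$-module $(P\otimes V)^H$ is finite. Hence
\[
(P_\Lambda\otimes V)^H=(P\otimes V)^H\otimes_{P^H}\Lambda
=\prod_{d\geq0}(\Sym^dN\otimes V)^H=(\hat P\otimes V)^H.
\]
Taking $V=\Hom(V_1,V_2)$ gives the claim.
\end{proof}

The quotient $R$ of $\hat P$ is therefore the completion of an equivariant
quotient ring $C$ of $P_\Lambda$. Put $\cT=[\Spec C/H]$. Lemma~\ref{L:series}
identifies $\Coh(\cT)$ with the formal modules that are $R$-modules.

\begin{lemma}\label{L:effective}
There is a morphism $\eta\co\cT\to\cX$ whose restriction to $[U_1/H]$ is
isomorphic to $\eta_1$.
\end{lemma}

\begin{proof}
Let $g\co\Spec R\to\cX$ and $\pi\co\Spec R\to\cT$ be the natural morphisms. For
coherent $\cF$, the $\eta_n$ make $g^*\cF$ a formal module. This defines a tensor
functor $\Phi\co\Coh(\cX)\to\Coh(\cT)$ with $\pi^*\Phi\cong g^*$, whose
restriction to $[U_n/H]$ is $\eta_n^*$. Extend it to quasi-coherent sheaves by
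filtered colimits.

The morphism $\pi$ is affine and flat. By Lemma~\ref{L:series}, a non-empty closed
substack of $\cT$ has non-zero completion, so every point of $\cT$ specializes to
the origin. Hence $\pi$ is surjective. Its base change to $\Spec C$ shows that
$\Phi$ is locally algebraic. Corollary~\ref{C:descent} for $\cT$ gives $\eta$ with
$\eta^*\cong\Phi$, and the same corollary for $[U_1/H]$ identifies its restriction
with $\eta_1$.
\end{proof}

\subsection{The smooth chart}\label{S:chart}

\begin{proof}[Proof of Proposition~\ref{P:chart}]
Choose finite-dimensional representations $V_1$, $V_2$ and an equivariant exact
sequence
\begin{equation}\label{E:relations}
P_\Lambda\otimes V_2\xrightarrow{\ \alpha\ }P_\Lambda\otimes V_1
\xrightarrow{\ \beta\ }P_\Lambda\to C\to0.
\end{equation}
By (A), $\Lambda$ is a filtered colimit of smooth $P^H$-algebras $B$. For large
$B$, the maps $\alpha$ and $\beta$ come from equivariant maps $\alpha_B$ and
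$\beta_B$ over $P_B$ with $\beta_B\alpha_B=0$. Let $A$ be the quotient of $P_B$ by
the image of $\beta_B$. Let $W=\Spec A$ and let $w\in W$ be the image of the origin
of $\Spec C$. As $B$ grows, the rings $A$ have colimit $C$. Since $\cX$ is of finite
presentation, we may therefore assume that $\eta$ factors through a morphism
$[W/H]\to\cX$. We claim that $W\to\cX$ is smooth at $w$.

Since $B$ is smooth over $P^H$, its completion at the image of $w$ is a power
series ring $\Lambda[[z]]$ in variables $z=(z_1,\dots,z_r)$. After a translation,
the map to $\Lambda$ is $z\mapsto0$. The completion $\hat A$ of $A$ at $w$ is then
the cokernel of the complex of flat $k[[z]]$-modules
\[
\hat P[[z]]\otimes V_2\xrightarrow{\ \alpha_B\ }\hat P[[z]]\otimes V_1
\xrightarrow{\ \beta_B\ }\hat P[[z]].
\]
Modulo $z$ this is the completion of \eqref{E:relations}, so it is exact in the
middle and has cokernel $R$. Hence $\hat A/(z)=R$ and
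$\Tor_1^{k[[z]]}(\hat A,k)=0$. By the local criterion, $\hat A$ is flat over
$k[[z]]$.

By Lemma~\ref{L:effective}, the morphism $W\to\cX$ restricts to $p$ on
$U_1\subseteq\Spec\hat A$. Since $p$ is smooth, the inclusion $U_1\to U$ extends to
compatible $\cX$-morphisms from the infinitesimal neighborhoods of $w$ to $U$.
These define a local homomorphism $\psi\co R\to\hat A$. The composite
$R\to\hat A/(z)=R$ is the identity modulo $\fm^2$. It is therefore surjective, and
hence bijective since $R$ is noetherian. So $R[[z]]\to\hat A$ is an isomorphism
modulo $z$, and by flatness it is an isomorphism.

On infinitesimal neighborhoods of $w$, the morphism $W\to\cX$ is thus the
composite of the formally smooth map given by $\psi$ and the smooth map $p$. By the
infinitesimal criterion, it is smooth at $w$.
\end{proof}

\subsection{The slice}\label{S:slice}

\begin{proof}[Proof of Theorem~\ref{T:main}]
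Take $W=\Spec A$ as in Proposition~\ref{P:chart}. Let $\fn\subseteq A$ be the ideal
of $w$, and let $\fa\subseteq\fn$ be the ideal of the preimage of $BG_x$. The stack
$BG_x$ is smooth over $k$, whether or not $G_x$ is, so the local ring
$(A/\fa)_\fn$ is regular. Choose a subrepresentation $E\subseteq\fn$ that maps
isomorphically onto $\fn/(\fn^2+\fa)$. A basis of $E$ is a regular system of
parameters of $(A/\fa)_\fn$. It remains a regular sequence on the fiber
$W\times_{\cX}\Spec k$ at the points over $w$, since that fiber is flat over
$A/\fa$. By the slicing criterion for flatness,
\[
f\co[\Spec(A/EA)/H]\to\cX
\]
is flat at $w$.

The point $w$ is isolated and reduced in $\Spec A/(EA+\fa)$. After shrinking, we
therefore have $f^{-1}(BG_x)=BH$. The morphism $BH\to BG_x$ has fiber $G_x/H$, so
it is smooth (resp.\ \'etale). Thus $f$ is smooth (resp.\ \'etale) at $w$, and
after shrinking again it is so everywhere. The last assertion of the theorem is
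Lemma~\ref{L:affine} below.
\end{proof}

\subsection{The refinement}\label{S:refinement}
Here $\cX$ is the original stack of Theorem~\ref{T:main}.

\begin{lemma}\label{L:affine}
Let $W$ be an affine $H$-scheme of finite type with a fixed $k$-point $w$, and let
$f\co[W/H]\to\cX$ induce $BH\to BG_x$ at $w$. If $\cX$ has affine diagonal, then
$f$ becomes affine after shrinking.
\end{lemma}

\begin{proof}
The $H$-scheme $W_U=W\times_\cX U$ is affine. Its fiber over $(w,u)$ is $G_x$, with
$H$ acting by translation, so $W_U$ contains $H$ as a closed orbit. Choose an
embedding $H\subseteq\GL(V)$. By linear reductivity, the inclusion $H\to\End(V)$
extends to a morphism $\varphi\co W_U\to\End(V)$ with $\varphi(hq)=h\varphi(q)$.
The action of $H$ is free on the open set where $\varphi$ is invertible. The image
of this set in $[W/H]$ is an open neighborhood of $w$ on which the relative inertia
of $f$ is trivial.

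After shrinking, $f$ is therefore representable. For an affine scheme $S$ smooth
over $\cX$, the base change $[W_S/H]$ is then an algebraic space. Since $W_S$ is
affine and $H$ is linearly reductive, quasi-coherent sheaves on it have no higher
cohomology. It is affine by Serre's criterion \cite[Tag 07V6]{Stacks}.
\end{proof}

\appendix

\section{An elementary construction for affine diagonal}\label{A:affine}

In this appendix, we assume that $\cX$ has affine diagonal and give a second proof
of Proposition~\ref{P:chart}. We first construct an affine $H$-scheme over $\cX$
that is open in a space of linear maps. It need not be smooth over $\cX$, but its
linear structure allows us to correct this.

\subsection{An affine scheme of linear maps}
Let $p\co U\to\cX$ now be any smooth surjection from an affine scheme. It is an
affine morphism. Write the flat algebra $\cA=p_*\oh_U$ as a filtered union of
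coherent subsheaves $\cF_\lambda$, each of which contains $1$ and generates $\cA$
as an algebra. Stabilizers act freely on the fibers of $p$, so they act faithfully
on the fibers of each $\cF_\lambda$. A subscript $x$ denotes the fiber at $x$.

Let $V\subseteq\cA_x$ be a finite-dimensional $G_x$-subrepresentation that contains
$1$ and generates $\cA_x$. The orbit of a $k$-point of $\Spec\cA_x\subseteq V^\vee$
is free and closed, being a fiber of the projection to $U$. Hence $G_x\to\End(V)$
is a closed immersion. Choose an $H$-equivariant retraction $y\co\cA_x\to V$ and an
$H$-invariant linear form $\ell$ on $V$ with $\ell(1)=1$.

Let $Y\to\cX$ parametrize the linear maps $\mu\co\cA\to V\otimes\oh$ for which
$\ell\mu(1)$ is invertible, and define $Y_\lambda$ in the same way using
$\cF_\lambda$. These stacks are affine over $\cX$, the $Y_\lambda$ are of finite
type, and $Y=\varprojlim Y_\lambda$. The group $H$ acts on them through $V$. The
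orbit map $G_x\to\Hom(\cA_x,V)$ of $y$ is a closed immersion, as one sees by
restricting to $V$. So $y\co\Spec k\to Y$ is a closed immersion. Since $y$ is
equivariant, it induces a closed immersion $BH\to[Y/H]$ lying over $BH\to BG_x$.

\begin{lemma}\label{L:linear}
For large $\lambda$, the image of $y$ in $Y_\lambda$ has an $H$-stable open
neighborhood that is an affine scheme.
\end{lemma}

\begin{proof}
The projection $p'\co Y\times_\cX U\to Y$ is affine, and its source is an affine
scheme. The map $\ell\mu/\ell\mu(1)$ is a retraction of
$\oh_Y\to\cA_Y=p'_*\oh$. So every quasi-coherent sheaf $M$ on $Y$ is a direct
summand of $p'_*p'^*M$, and has no higher cohomology. By linear reductivity, the
same vanishing holds on $[Y/H]$.

Fix $\cF=\cF_{\lambda_0}$. The identity of $\cF_x$ on $BH$ extends to a map
$\cF_x\otimes\oh\to\cF$ on $[Y/H]$, which is surjective near $y$. As in
\S\ref{S:notation}, there is an invariant function $a$ with $a(y)=1$ such that the
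map is surjective on $Y_a=\{a\neq0\}$. The stabilizers of $Y_a$ then act trivially
on the fibers of $\cF$. They also act faithfully, so they are trivial and $Y_a$ is
an algebraic space. By Serre's criterion, it is affine.

For large $\lambda$, the function $a$ comes from an invariant function on
$Y_\lambda$. The stacks $(Y_\lambda)_a$ are of finite presentation over $k$, their
transition maps are affine, and their limit is an affine scheme. They are therefore
affine schemes for large $\lambda$ \cite[Thm.~C]{Rydh}.
\end{proof}

\subsection{Making it smooth}

\begin{proof}[Second proof of Proposition~\ref{P:chart}, for affine diagonal]
Fix $\lambda$ and an affine neighborhood $Y'\subseteq Y_\lambda$ as in
Lemma~\ref{L:linear}, and write $y$ again for its fixed point. Put
$\cF=\cF_\lambda$ and let $\cG=\mathcal{H}om(\cF,V\otimes\oh_\cX)$, a coherent sheaf
with an action of $H$. For a scheme $S$ over $\cX$, a section $s$ of the pullback
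$\cG_S$ induces a map $\bar s\co\cF_S\to V\otimes\oh_S$. Let $E=\cG_x$, with the
diagonal action of $H$.

The map $y\co\cF_x\to V$ equals $\bar e_0$ for some $e_0\in E$. Indeed, since $\cA$
is flat, the pullback of $\cF\to\cA$ to $U$ factors through a finite free module,
and a linear map on a fiber of a free module extends to the module. By linear
reductivity, we may take $e_0\in E^H$. Since $Y'$ is affine, the identity of $E$ at
$y$ extends to an equivariant map $\sigma\co E\otimes\oh_{Y'}\to\cG_{Y'}$. Define
\[
W=\bigl\{(\mu,e)\in Y'\times E\;:\;\mu=\overline{\sigma_\mu(e)}\bigr\}.
\]
This is a closed $H$-stable subscheme of $Y'\times E$, and it contains the fixed
point $w=(y,e_0)$. The morphism $[W/H]\to\cX$ induces $BH\to BG_x$ at $w$.

We check smoothness after base change to $U$, near a $k$-point $u$ over $x$.
Replacing $U$ by an affine neighborhood of $u$, choose a surjection
$\varphi\co E\otimes\oh_U\to\cG_U$ that is bijective at $u$. The scheme $Y'_U$ is
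affine, so $\sigma=\varphi\circ\tau$ for some $\tau\co Y'_U\to\End(E)$. The matrix
$\tau$ is invertible at the points over $(y,u)$. For $b\in U\times E$, put
$c(b)=\overline{\varphi(b)}$, and let $Q\subseteq U\times E$ be the open subscheme
where $c(b)\in Y'_U$. The maps $(\mu,e)\mapsto(\tau(\mu)e,e)$ and
$(b,e)\mapsto(c(b),e)$ are mutually inverse $U$-isomorphisms between $W_U$ and
\[
\bigl\{(b,e)\in Q\times E\;:\;b=\tau(c(b))\,e\bigr\}.
\]
Where $\tau$ is invertible, this equation simply determines $e$ from $b$. So near
the points over $(w,u)$, the scheme $W_U$ is isomorphic over $U$ to an open
subscheme of $U\times E$. Hence $W\to\cX$ is smooth at $w$.
\end{proof}

\end{document}
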